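\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathbf S}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inte}{int}

\title{Tropical complete intersections are\\ homotopy Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We prove that every stable intersection of tropical hypersurfaces is homotopy Cohen--Macaulay. In particular, the tropicalization of a general complete intersection in a torus, with arbitrary Newton polytopes, has a link that is homotopy equivalent to a wedge of spheres of top dimension. For complete intersections, this settles the questions of torsion and of homotopy type left open by Hacking's theorem on rational homology, and it removes his connectedness hypothesis. The proof decomposes the complement of a complete intersection into convex pieces of complete intersections of larger dimension. We also obtain sharp vanishing theorems for nonconstant coefficients and for links from which convex sets have been removed.
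\end{abstract}

\maketitle

\section{Introduction}

The links of several basic tropical fans are homotopy equivalent to wedges of spheres of top dimension. For hypersurfaces this follows from the shellability of polytopes, due to Bruggesser and Mani~\cite{BM71}, and for linear spaces it is a theorem of Ardila and Klivans~\cite{AK06}. Hacking~\cite{Hac08} gave a partial explanation through mixed Hodge theory. He showed that the link has reduced rational homology only in top degree when the variety has a sufficiently regular tropical compactification, with connected positive dimensional strata. His examples include general intersections of ample hypersurfaces in a toric variety.

Hodge theory detects neither torsion nor the fundamental group. Moreover, the connectedness hypothesis can fail for a general complete intersection whose Newton polytopes have different normal fans. This leaves the following problem. \emph{Is the link of every tropical complete intersection a wedge of spheres of top dimension, and is the same true at each of its cells?} We answer both questions affirmatively, with no assumption of ampleness, smoothness, transversality or irreducibility. The statements are collected in Section~\ref{sec: main}.

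\subsection{Tropical complete intersections}\label{sec: tci}
Let $V$ be a real affine space of dimension $n$, with space of translations $\vec V$. A \emph{tropical polynomial} on $V$ is the maximum of a nonempty finite set of affine functions, called its \emph{terms}. The linear part of a term is its \emph{slope}; we allow arbitrary real slopes. The convex hull of the slopes is the \emph{Newton polytope}. A term is \emph{active} at $x\in V$ if it attains the maximum there.

A \emph{system} is a tuple $\varphi=(\varphi_1,\dots,\varphi_c)$ of tropical polynomials, with $c\ge0$. Its \emph{expected dimension} is $d=n-c$. Let $A_i(x)\subset\vec V^*$ be the span of the differences of the slopes of the terms of $\varphi_i$ that are active at $x$. For $I\subset[c]=\{1,\dots,c\}$, put
\[
A_I(x)=\sum_{i\in I}A_i(x),\qquad r_x(I)=\dim A_I(x)-|I|.
\]
The \emph{tropical complete intersection} defined by $\varphi$ is
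\[
X(\varphi)\ :=\ \big\{x\in V:\ r_x(I)\ge0\ \text{ for all } I\subset[c]\big\}.
\]

\begin{remark}{\bf(Relation to tropicalization).}
For integral slopes, $X(\varphi)$ is the support of the stable intersection of the tropical hypersurfaces of the $\varphi_i$. If $\varphi_i$ is the support function of a lattice polytope $P_i$, then $X(\varphi)$ is, in the max convention, the tropicalization of the subvariety of a torus cut out by general Laurent polynomials with Newton polytopes $P_1,\dots,P_c$. See \cite[Section 4.6]{MS15} and \cite{JY16}. Our proofs use only the definition above.
\end{remark}

\subsection{Cells and links}\label{sec: cells}
For $I\subset[c]$, an \emph{$I$-cell} is a maximal subset $\sigma\subset V$ on which the set of active terms of $\varphi_i$ is constant for every $i\in I$. It is a relatively open polyhedron, with closure $\ol\sigma$ and boundary $\partial\sigma=\ol\sigma\setminus\sigma$. For $J\subset I$, we write $A_J(\sigma)$ and $r_\sigma(J)$ for the constant values of $A_J(x)$ and $r_x(J)$ on $\sigma$. The direction space $\vec\sigma$ of $\sigma$ is $A_I(\sigma)^\perp$.

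The $[c]$-cells are simply called \emph{cells}. The set $X(\varphi)$ is a union of cells of dimension at most $d$. It is closed, since a term that is inactive at a point is inactive nearby. Thus $X(\varphi)$ is a polyhedral complex.

A tropical polynomial on a vector space is \emph{homogeneous} if its terms are linear, that is, if it is presented as the support function of a polytope. For a homogeneous system, $X(\varphi)$ is a fan. Given a finite union $K$ of closed polyhedral cones, we write $\Sp(K)$ for its \emph{link}, the compact polyhedron of rays in $K$. The link of a cell $\sigma$ in a polyhedral complex is the link of the tangent fan at a point of $\sigma$, taken modulo $\vec\sigma$. In what follows, a \emph{bouquet of $m$-spheres} is a space homotopy equivalent to a wedge of $m$-spheres; contractible spaces are allowed.

\subsection{Main results}\label{sec: main}
The first theorem solves the problem stated above.

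\begin{mainthm}{A}\label{thm: CM}
Let $X=X(\varphi)$ be a nonempty tropical complete intersection of expected dimension $d$. Then $X$ is pure of dimension $d$, and the link of every cell $\sigma\subset X$ with $\dim\sigma<d$ is a bouquet of $(d-\dim\sigma-1)$-spheres. If $\varphi$ is homogeneous and $d\ge1$, then $\Sp(X)$ is a bouquet of $(d-1)$-spheres.
\end{mainthm}

For a fan, this says that the link is homotopy Cohen--Macaulay in the sense of Quillen~\cite{Qui78}. Equivalently, let $P=P_1+\dots+P_c$ be any Minkowski sum of polytopes. Then the proper faces $F_1+\dots+F_c$ of $P$ such that $\dim\sum_{i\in I}F_i\ge|I|$ for all $I$ form a homotopy Cohen--Macaulay poset.

We deduce Theorem~\ref{thm: CM} from a stronger statement, which is better suited to induction.

\begin{mainthm}{B}\label{thm: convex}
Let $X$ be a nonempty tropical complete intersection of expected dimension $d\ge1$, defined by a homogeneous system. For every open convex polyhedral cone $\Omega\ne V$, possibly empty, $\Sp(X\setminus\Omega)$ is a bouquet of $(d-1)$-spheres. In particular, so is the intersection of $\Sp(X)$ with any closed hemisphere.
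\end{mainthm}

For a system that is not homogeneous, $X$ itself may have nontrivial topology. It is controlled by the dimensions of the partial sums of the Newton polytopes.

\begin{mainthm}{C}\label{thm: global}
Let $\varphi$ be a system with Newton polytopes $P_1,\dots,P_c$, where $1\le c\le n$, and let $X=X(\varphi)$.
\begin{enumerate}[\rm(i)]
\item If every $P_i$ has dimension $n$, then $X$ is a bouquet of $d$-spheres.
\item In general, $\widetilde H_j(X;\ZZ)=0$ for all $j<\delta$, where
$\delta=\min_{I\ne\emptyset}\big(\dim\sum_{i\in I}P_i-|I|\big)$.
\end{enumerate}
\end{mainthm}

The last theorem allows several convex sets to be removed, at the cost of one degree for each additional set.

\begin{mainthm}{D}\label{thm: several}
Let $X$ be as in Theorem~\ref{thm: convex}, and let $\Omega_1,\dots,\Omega_k\ne V$ be open convex polyhedral cones, with $k\ge1$. Then
\[
\widetilde H^j\big(\Sp(X\setminus(\Omega_1\cup\dots\cup\Omega_k));\ZZ\big)=0\qquad\text{for all } j<d-k.
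\]
\end{mainthm}

The ranges in Theorems~\ref{thm: global} and~\ref{thm: several} are optimal; see Examples~\ref{ex: product} and~\ref{ex: halfspaces}.

\begin{remark}{\bf(Earlier work).}
When all the Newton polytopes have the same normal fan, a homogeneous complete intersection is a skeleton of that fan, and Theorem~\ref{thm: CM} follows from~\cite{BM71}. Boundary complexes in this ample setting are treated by Payne~\cite{Pay13}. The closest precedent for our homotopical statements is the work of Adiprasito and Bj\"orner~\cite{AB14}, who prove Lefschetz theorems for smooth tropical varieties by applying Morse theory to the part of a Bergman fan in a generic halfspace. We borrow this strategy, in the piecewise linear form used by Bestvina and Brady~\cite{BB97}. A tropical complete intersection need not be locally a Bergman fan, so the local input must be obtained differently. Complements of proper intersections of tropical hypersurfaces are studied by Nisse and Sottile~\cite{NS16}, and a homological study of the totally mixed facets of a Minkowski sum appears in~\cite{ABPPPS}.

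The condition $\delta\ge1$ in Theorem~\ref{thm: global} is the one in the irreducibility theorems of Khovanskii~\cite{Kho16} and Yu~\cite{Yu16}. Theorem~\ref{thm: several} is an analogue in all degrees of the higher connectivity theorems of Maclagan and Yu~\cite{MY22} and of Lee~\cite{Lee26}. Those theorems apply to other classes of complexes, and concern connectedness after facets are deleted.
\end{remark}

\begin{remark}{\bf(Shellability).}
Some tropical fans are known to be shellable~\cite{MY09}, which is stronger than being homotopy Cohen--Macaulay. We do not prove that tropical complete intersections are shellable. Nor do we prove that $X$ is simply connected under the sole hypothesis $\delta\ge2$ in Theorem~\ref{thm: global}.
\end{remark}

In Section~\ref{sec: connectivity} we decompose the complement of a complete intersection and prove Theorems~\ref{thm: CM} and~\ref{thm: convex}. Theorem~\ref{thm: global} is proved in Section~\ref{sec: global}, and Theorem~\ref{thm: several} in Section~\ref{sec: several}.

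\section{Decomposition of the complement and connectivity of links}\label{sec: connectivity}

We will use the following three properties, which come directly from the definitions.

\smallskip
\noindent{\bf(Localization.)} For a tropical polynomial $\eta$ and $x\in V$, let $\eta_x$ be the maximum of the slopes of the terms active at $x$. It is a homogeneous tropical polynomial on $\vec V$, and $\eta(x+w)=\eta(x)+\eta_x(w)$ for small $w$. Applying this to each $\varphi_i$ gives a homogeneous system $\varphi_x$ of expected dimension $d$. The sets $X(\varphi)$ and $x+X(\varphi_x)$ agree near $x$.

\smallskip
\noindent{\bf(Restriction.)} Let $W\subset V$ be an affine subspace and $x\in W$. For the restricted system $\varphi|_W$, the space $A_i(x)$ is replaced by its image in $\vec W^*$.

\smallskip
\noindent{\bf(Dehomogenization.)} If $\varphi$ is homogeneous and $W=\{f=1\}$ for a nonzero linear form $f$, then $X(\varphi)\cap W=X(\varphi|_W)$, and $\varphi|_W$ has expected dimension $d-1$. Indeed, the elements of $A_I(x)$ vanish at $x$. For $x\in W$, the space $A_I(x)$ therefore meets the kernel $\RR f$ of the restriction map trivially.

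\subsection{Critical subsystems}
Our strategy is to build the ambient space from $X=X(\varphi)$ by attaching cells of large dimension. To do so, we sort the points outside $X$ according to the subsystem that is most overdetermined there. Subsystems of this kind are familiar from the Dulmage--Mendelsohn decomposition and from the essential subsets in the theory of sparse resultants~\cite{Stu94}.

The function $r_x$ is submodular:
\[
r_x(I\cup J)+r_x(I\cap J)\ \le\ r_x(I)+r_x(J).
\]
Let $\rho(x)$ be its minimum. By submodularity, the minimizers are closed under intersection, so there is a smallest minimizer $I(x)$. Since $r_x(\emptyset)=0$, the three conditions $x\in X$, $\rho(x)=0$ and $I(x)=\emptyset$ are equivalent.

\begin{construction}\label{con: critical}
A \emph{critical pair} $(I,\sigma)$ consists of a nonempty set $I\subset[c]$ and an $I$-cell $\sigma$ such that
\[
r_\sigma(J)>r_\sigma(I)\qquad\text{for all } J\subsetneq I.
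\]
Taking $J=\emptyset$ shows that $r_\sigma(I)\le-1$. To a critical pair we attach the tropical complete intersection
\[
Y=X\big((\varphi_j|_{\aff\sigma})_{j\notin I}\big)\ \subset\ \aff\sigma .
\]
It is defined by fewer than $c$ tropical polynomials, and its expected dimension is
\begin{equation}\label{eq: dimension}
\big(n-\dim A_I(\sigma)\big)-\big(c-|I|\big)\ =\ d-r_\sigma(I)\ \ge\ d+1 .
\end{equation}
\end{construction}

\begin{proposition}\label{prop: filtration}
The critical pairs can be listed as $(I_1,\sigma_1),\dots,(I_s,\sigma_s)$, with associated complete intersections $Y_1,\dots,Y_s$, so that the closed sets
\[
Z_0=X,\qquad Z_k=Z_{k-1}\cup(Y_k\cap\ol\sigma_k)
\]
satisfy $Z_s=V$ and $Z_{k-1}\cap(Y_k\cap\ol\sigma_k)=Y_k\cap\partial\sigma_k$ for all $k$.
\end{proposition}

\begin{proof}
Fix a critical pair $(I,\sigma)$ with associated complete intersection $Y$. For $x\in\ol\sigma$ and $K\subset[c]$, put
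\[
r'_x(K)=\dim\big(A_{K\cap I}(\sigma)+A_{K\setminus I}(x)\big)-|K|.
\]
This function is submodular and agrees with $r_\sigma$ on subsets of $I$. Terms that are active on $\sigma$ are active on $\ol\sigma$, so $r'_x\le r_x$, with equality for $x\in\sigma$. The dual of $\vec\sigma$ is $\vec V^*/A_I(\sigma)$. Hence, by restriction,
\begin{equation}\label{eq: membership}
x\in Y\quad\Longleftrightarrow\quad r'_x(I\cup J)\ge r'_x(I)\ \text{ for all } J\subset[c]\setminus I .
\end{equation}
Suppose that $x\in Y\cap\ol\sigma$. For every $K$ we then have
\[
r'_x(K)\ \ge\ r'_x(K\cap I)+r'_x(K\cup I)-r'_x(I)\ \ge\ r_\sigma(K\cap I)\ \ge\ r_\sigma(I),
\]
and the last inequality is strict unless $K\supset I$. So $I$ is the smallest minimizer of $r'_x$.

In particular, if $x\in Y\cap\sigma$, then $I(x)=I$ and $\rho(x)=r_\sigma(I)$. Conversely, let $x\notin X$ and let $\sigma$ be the $I(x)$-cell containing $x$. Then $(I(x),\sigma)$ is critical, and $x$ lies in its complete intersection by~\eqref{eq: membership}. Therefore the sets $Y\cap\sigma$, indexed by the critical pairs, partition $V\setminus X$.

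Next let $x\in Y\cap\partial\sigma$. We claim that
\begin{equation}\label{eq: lex}
\big(\rho(x),|I(x)|\big)\ >\ \big(r_\sigma(I),|I|\big)
\end{equation}
in the lexicographic order. For some $i\in I$, a term of $\varphi_i$ that is inactive on $\sigma$ becomes active at $x$. Its difference with a term active on $\sigma$ is nonconstant on $\aff\sigma$. Thus $A_I(x)\supsetneq A_I(\sigma)$, and $r_x(I)>r_\sigma(I)$. Now
\[
\rho(x)=r_x(I(x))\ \ge\ r'_x(I(x))\ \ge\ r_\sigma(I).
\]
If equality holds throughout, then $I(x)$ minimizes $r'_x$ and so contains $I$. It is different from $I$ because $r_x(I)>r_\sigma(I)$. This proves~\eqref{eq: lex}.

List the critical pairs so that $(r_\sigma(I),|I|)$ is weakly decreasing. By~\eqref{eq: lex}, each point of $Y_k\cap\partial\sigma_k$ lies in $X$ or in $Y_j\cap\sigma_j$ for some $j<k$. The proposition follows.
\end{proof}

\subsection{Three connectivity statements}
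A space is \emph{$m$-connected} if every map to it from $S^j$ extends over the disc $D^{j+1}$, for $-1\le j\le m$. Thus $(-1)$-connected means nonempty, and the condition is vacuous for $m<-1$. A pair $(A,B)$ is \emph{$m$-connected} if every map $(D^j,S^{j-1})\to(A,B)$ with $0\le j\le m$ is homotopic, relative to $S^{j-1}$, to a map into $B$. We use the following standard facts about polyhedra and their closed subpolyhedra~\cite[Chapter 4]{Hat02}.

\begin{enumerate}[(T1)]
\item If $(A,Z\cap A)$ is $m$-connected, then so is $(Z\cup A,Z)$. If $(A,B)$ and $(B,B')$ are $m$-connected, then so is $(A,B')$.
\item If $(A,B)$ is $m$-connected and $A$ is $(m-1)$-connected, then $B$ is $(m-1)$-connected. If $A$ is contractible and $B$ is $(m-1)$-connected, then $(A,B)$ is $m$-connected.
\item If $(A,B)$ is $m$-connected, then the union of $A$ with a cone over $B$ is $m$-connected. Here the cone over the empty set is a point.
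\item For $m\ge0$, an $(m-1)$-connected polyhedron of dimension at most $m$ is a bouquet of $m$-spheres.
\end{enumerate}

Theorem~\ref{thm: convex} is proved together with two relative versions of itself.

\begin{theorem}\label{thm: induction}
Let $\varphi$ be a system of expected dimension $d$ on a space $V$ of dimension $n$, and let $\eta$ be one more tropical polynomial on $V$. Put $X=X(\varphi)$ and $E=\{\eta\ge0\}$.
\begin{enumerate}
\item[$(\mathrm a_n)$] If $\varphi$ and $\eta$ are homogeneous and $X\ne\emptyset$, then $\Sp(X\cap E)$ is $(d-2)$-connected.
\item[$(\mathrm b_n)$] If $\varphi$ and $\eta$ are homogeneous and $\tau\ne V$ is a closed convex polyhedral cone of dimension $n$, then the pair $\big(\Sp(X\cap E\cap\tau),\ \Sp(X\cap E\cap\partial\tau)\big)$ is $(d-2)$-connected.
\item[$(\mathrm c_n)$] If $C\subset V$ is a polytope of dimension $n$, then the pair $\big(X\cap E\cap C,\ X\cap E\cap\partial C\big)$ is $(d-1)$-connected.
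\end{enumerate}
\end{theorem}

We need one elementary retraction.

\begin{lemma}\label{lem: retraction}
Let $K$ be a finite simplicial complex, and let $h:K\to\RR$ be affine on each simplex. Let $K_+$ be the subcomplex induced on the vertices where $h\ge0$. Then $\{h\ge0\}$ deformation retracts onto $K_+$ by a homotopy that preserves every subcomplex of $K$.
\end{lemma}

\begin{proof}
A point with $h\ge0$ has a positive barycentric coordinate at some vertex of $K_+$. Multiply its coordinates at the vertices outside $K_+$ by $1-t$, for $0\le t\le1$, and renormalize. The point stays in its closed simplex, and $h$ stays nonnegative.
\end{proof}

\begin{proposition}\label{prop: morse}
Statements $(\mathrm a_n)$ and $(\mathrm b_n)$ imply $(\mathrm c_n)$.
\end{proposition}

\begin{proof}
Triangulate $C$ so that $\eta$ and all the $\varphi_i$ are affine on each simplex. If a term $t$ of $\varphi_i$ is active at a relative interior point of a simplex, then the nonnegative affine function $\varphi_i-t$ vanishes on the whole simplex. So the active terms are constant on open simplices. As $X$ is closed, $K=X\cap C$ and $K'=X\cap\partial C$ are subcomplexes. By Lemma~\ref{lem: retraction} with $h=\eta$, it suffices to show that $(K_+,K'_+)$ is $(d-1)$-connected.

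Add to $\eta$ a small positive constant, and then a much smaller generic affine function. This does not change $K_+$ or $K'_+$, and we may now assume that $\eta$ takes distinct values at the vertices. List the vertices of $K_+$ as $v_1,\dots,v_m$, in decreasing order of $\eta$. Let $F_j$ be the union of $K'_+$ with the subcomplex of $K$ induced on $v_1,\dots,v_j$. Then $F_0=K'_+$ and $F_m=K_+$. By (T1), it is enough to prove that each pair $(F_j,F_{j-1})$ is $(d-1)$-connected.

Put $v=v_j$. Let $L$ be the subcomplex of the link of $v$ in $K$ that is induced on the vertices with $\eta>\eta(v)$. If $v\in\partial C$, define $L'$ in the same way from the link of $v$ in $K'$. Then $F_j=F_{j-1}\cup(v*L)$, and
\[
B:=F_{j-1}\cap(v*L)=
\begin{cases}
L&\text{if } v\notin\partial C,\\
L\cup(v*L')&\text{if } v\in\partial C.
\end{cases}
\]

Let $\tau\subset\vec V$ be the tangent cone of $C$ at $v$, and let $X_v=X(\varphi_v)$. Note that $0\in X_v$. Radial projection from $v$ identifies the link of $v$ in $K$ with $\Sp(X_v\cap\tau)$ and, when $v\in\partial C$, the link of $v$ in $K'$ with $\Sp(X_v\cap\partial\tau)$. It takes the locus $\eta\ge\eta(v)$ to the locus cut out by $E_v=\{\eta_v\ge0\}$. Apply Lemma~\ref{lem: retraction} to the link, with $h=\eta-\eta(v)$.

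If $v\notin\partial C$, then $\tau=\vec V$. So $L$ is homotopy equivalent to $\Sp(X_v\cap E_v)$, which is $(d-2)$-connected by $(\mathrm a_n)$. If $v\in\partial C$, then $\tau\ne\vec V$ and
\[
(L,L')\ \simeq\ \big(\Sp(X_v\cap E_v\cap\tau),\ \Sp(X_v\cap E_v\cap\partial\tau)\big).
\]
This pair is $(d-2)$-connected by $(\mathrm b_n)$, so $L\cup(v*L')$ is $(d-2)$-connected by (T3).

In both cases $B$ is $(d-2)$-connected. The cone $v*L$ is contractible, so $(v*L,B)$ is $(d-1)$-connected by (T2). The same then holds for $(F_j,F_{j-1})$ by (T1).
\end{proof}

\begin{proposition}\label{prop: chart}
For $n\ge1$, statement $(\mathrm c_{n-1})$ implies $(\mathrm b_n)$.
\end{proposition}

\begin{proof}
Write $A=\Sp(X\cap E\cap\tau)$ and $B=\Sp(X\cap E\cap\partial\tau)$. The cone $\tau$ may contain lines, so we first replace it with a smaller cone that fits in an affine chart.

Choose an open neighborhood $N$ of $B$ in $A$ that strongly deformation retracts onto $B$. Then $A\setminus N$ is a compact set of rays in the interior of $\tau$. Hence there is an $n$-dimensional cone $\kappa$, generated by finitely many vectors of $\inte\tau$, whose interior contains these rays. Since $\tau\ne V$, some linear form $f$ is positive on $\inte\tau$. Then $C=\kappa\cap\{f=1\}$ is a polytope of dimension $n-1$, which we identify with $\Sp(\kappa)$.

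Let $B'$ consist of the rays in $A$ that are not in the interior of $\kappa$. We have $B\subset B'\subset N$ and
\[
A=B'\cup(X\cap E\cap C),\qquad B'\cap(X\cap E\cap C)=X\cap E\cap\partial C .
\]
By dehomogenization, $X\cap\{f=1\}$ is a tropical complete intersection of expected dimension $d-1$. So $(A,B')$ is $(d-2)$-connected, by $(\mathrm c_{n-1})$ and (T1).

A map $(D^j,S^{j-1})\to(A,B)$ with $j\le d-2$ is therefore homotopic, relative to $S^{j-1}$, to a map into $B'\subset N$. The deformation retraction of $N$ moves it into $B$, again relative to $S^{j-1}$.
\end{proof}

\begin{proposition}\label{prop: complement}
Statements $(\mathrm b_m)$, for all $m\le n$, imply $(\mathrm a_n)$.
\end{proposition}

\begin{proof}
We may assume that $1\le d\le n$. We first check that $\Sp(E)$ is $(d-2)$-connected. The set $\Omega=\{\eta<0\}$ is an open convex cone that does not contain $0$. If it is empty, then $\Sp(E)=S^{n-1}$. Otherwise pick $w\in\Omega$. For $0\ne x\in E$ and $0\le t\le1$, convexity of $\Omega$ shows that $(1-t)x-tw$ is nonzero and lies outside $\Omega$. So $\Sp(E)$ is contractible.

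Consider the filtration of Proposition~\ref{prop: filtration}. Each $\ol\sigma_k$ is a polyhedral cone, and $Y_k$ is defined by a homogeneous system on its linear span. The nonempty closed cone $X$ contains $0$, so $r_0(I_k)\ge0$ and $0\notin\sigma_k$. Thus $\partial\sigma_k\ne\emptyset$, and $\ol\sigma_k$ is a proper subset of its span. We may therefore apply $(\mathrm b_m)$, with $m=\dim\sigma_k$, to $Y_k$, to the cone $\ol\sigma_k$ and to the restriction of $\eta$. By~\eqref{eq: dimension}, the pair
\[
\big(\Sp(Y_k\cap E\cap\ol\sigma_k),\ \Sp(Y_k\cap E\cap\partial\sigma_k)\big)
\]
is $(d-1)$-connected. By (T1), so is each pair $\big(\Sp(Z_k\cap E),\Sp(Z_{k-1}\cap E)\big)$, and hence so is $\big(\Sp(E),\Sp(X\cap E)\big)$. We conclude by (T2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: induction}]
For $n=0$ all three statements are vacuous. Assume that they hold, for all systems, in dimensions less than $n$. Proposition~\ref{prop: chart} gives $(\mathrm b_n)$. Then Proposition~\ref{prop: complement} gives $(\mathrm a_n)$, and Proposition~\ref{prop: morse} gives $(\mathrm c_n)$.
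\end{proof}

\subsection{The Cohen--Macaulay property}

\begin{proof}[Proof of Theorem~\ref{thm: convex}]
Write $\Omega=\{\eta<0\}$ for a homogeneous tropical polynomial $\eta$, taking $\eta=0$ if $\Omega$ is empty. The polyhedron $\Sp(X\setminus\Omega)$ has dimension at most $d-1$, and it is $(d-2)$-connected by $(\mathrm a_n)$. Now apply (T4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: CM}]
The last assertion is Theorem~\ref{thm: convex} with $\Omega=\emptyset$. Let $\sigma\subset X$ be a cell with $\dim\sigma<d$, and let $x\in\sigma$. From each member of the system $\varphi_x$, subtract one of its own terms. This does not change $X(\varphi_x)$, and all the slopes now lie in $A_{[c]}(\sigma)=\vec\sigma^\perp$. So the system descends to a homogeneous system $\ol\varphi$ on $\vec V/\vec\sigma$, of expected dimension $d-\dim\sigma$, with $0\in X(\ol\varphi)$.

The link of $\sigma$ is $\Sp(X(\ol\varphi))$. By Theorem~\ref{thm: convex}, it is a bouquet of $(d-\dim\sigma-1)$-spheres. In particular it is nonempty, so $\sigma$ is not a maximal cell. This proves purity.
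\end{proof}

\section{Global topology for nonconstant coefficients}\label{sec: global}

Let $N_i\subset\vec V^*$ be the span of all differences of slopes of $\varphi_i$, and put $N_I=\sum_{i\in I}N_i$. Then $\dim N_I=\dim\sum_{i\in I}P_i$. The closure of an $I$-cell is defined by requiring certain terms of each $\varphi_i$, $i\in I$, to dominate all the others. Its lineality space is therefore $N_I^\perp$.

\subsection{Newton polytopes of full dimension}

\begin{proof}[Proof of Theorem~\ref{thm: global}\,{\rm(i)}]
Let $(I,\sigma)$ be a critical pair, with associated complete intersection $Y$. Since $I\ne\emptyset$, the polyhedron $\ol\sigma$ contains no line. So there is an affine function $\lambda$ on $\aff\sigma$ such that $\ol\sigma\cap\{\lambda\le t\}$ is compact for every $t$.

For large $t$, apply Theorem~\ref{thm: induction}\,(c) to $Y$, with $C=\ol\sigma\cap\{\lambda\le t+1\}$ and $\eta=t-\lambda$. By~\eqref{eq: dimension}, the pair
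\[
\big(Y\cap\ol\sigma\cap\{\lambda\le t\},\ Y\cap\partial\sigma\cap\{\lambda\le t\}\big)
\]
is $d$-connected. Discs are compact, so $(Y\cap\ol\sigma,Y\cap\partial\sigma)$ is $d$-connected as well. Proposition~\ref{prop: filtration} and (T1) now show that $(V,X)$ is $d$-connected. Hence $X$ is $(d-1)$-connected by (T2), and (T4) applies.
\end{proof}

\subsection{Arbitrary Newton polytopes}
All homology groups have integer coefficients. For a closed convex polyhedron $C\subset V$ of dimension $n$, let $N_C\subset\vec V^*$ be the annihilator of its lineality space. Put
\[
\mu(\varphi,C)=\min_{J\subset[c]}\big(\dim(N_C+N_J)-|J|\big),
\]
where $J=\emptyset$ is allowed.

Suppose that $(I,\sigma)$ is a critical pair such that $\sigma$ meets $\inte C$. Let $\psi$ be the system on $\aff\sigma$ from Construction~\ref{con: critical}, and let $C'=\ol\sigma\cap C$. The relative interior of $C'$ is $\sigma\cap\inte C$, and its lineality space is $(N_C+N_I)^\perp$. Computing in $\vec V^*/A_I(\sigma)$, and using $A_I(\sigma)\subset N_I$, we find
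\begin{equation}\label{eq: mu}
\mu(\psi,C')\ =\ \min_{J\supset I}\big(\dim(N_C+N_J)-|J|\big)\ -\ r_\sigma(I).
\end{equation}

\begin{proposition}\label{prop: relative}
For $X=X(\varphi)$, we have $H_j(X\cap C,X\cap\partial C)=0$ for all $j<\mu(\varphi,C)$.
\end{proposition}

\begin{proof}
Write $\mu=\mu(\varphi,C)$. Modulo its lineality space, $C$ is a polytope of dimension $\dim N_C$, or an unbounded polyhedron homeomorphic to a closed halfspace. In either case, $H_j(C,\partial C)=0$ for $j<\dim N_C$, and so for $j<\mu$. This settles the case $c=0$.

We argue by induction on $c$. Filter $C$ by the closed sets $G_k=\partial C\cup(Z_k\cap C)$. If $\sigma_k$ does not meet $\inte C$, then $G_k=G_{k-1}$. Otherwise, with $C'=\ol\sigma_k\cap C$, Proposition~\ref{prop: filtration} and excision give
\[
H_j(G_k,G_{k-1})\ \cong\ H_j(Y_k\cap C',Y_k\cap\partial C').
\]
The right side of~\eqref{eq: mu} is at least $\mu+1$. By induction, this group vanishes for $j\le\mu$. Hence $H_j(C,G_0)=0$ for $j\le\mu$. The exact sequence
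\[
H_{j+1}(C,G_0)\longrightarrow H_j(G_0,\partial C)\longrightarrow H_j(C,\partial C)
\]
shows that $H_j(G_0,\partial C)=0$ for $j<\mu$. By excision, this is the group in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: global}\,{\rm(ii)}]
Take $C=V$ in~\eqref{eq: mu}. Since $I$ is nonempty, we obtain $\mu(\psi,\ol\sigma)\ge\delta+1$ for every critical pair. By Propositions~\ref{prop: filtration} and~\ref{prop: relative}, $H_j(Z_k,Z_{k-1})=0$ for $j\le\delta$ and all $k$. Therefore $\widetilde H_{j-1}(X)\cong H_j(V,X)=0$ for $j\le\delta$.
\end{proof}

\begin{example}\label{ex: product}
Fix $\delta\ge0$ and $c\ge1$. The hypersurface $T\subset\RR^{\delta+1}$ of the tropical polynomial
\[
\max\{1,\pm x_1,\dots,\pm x_{\delta+1}\}
\]
deformation retracts onto the boundary of a cube. Taking $c$ copies of this polynomial in disjoint sets of variables gives a system with invariant $\delta$, and $X=T^c\simeq(S^\delta)^c$. So $\widetilde H_\delta(X)\ne0$. For $c\ge2$, this also shows that the dimension hypothesis in Theorem~\ref{thm: global}\,(i) cannot be dropped.
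\end{example}

\section{Removing several convex sets}\label{sec: several}

\subsection{Cohomology with compact supports}
We write $H^*_{\mathrm c}$ for sheaf cohomology with compact supports and integer coefficients. The following statement does not require homogeneity.

\begin{proposition}\label{prop: compact}
Let $X=X(\varphi)$ have expected dimension $d$. Let $\Omega,\Omega_1,\dots,\Omega_k$ be open convex subsets of $V$, with $k\ge1$, and put $W=\Omega\setminus(\Omega_1\cup\dots\cup\Omega_k)$. Then $H^j_{\mathrm c}(X\cap W)=0$ for all $j\le d-k$.
\end{proposition}

\begin{proof}
First suppose that $c=0$, so that $X=V$. Let $U=\Omega\setminus W$. Poincar\'e duality on the manifold $\Omega$ gives $H^j_{\mathrm c}(W)\cong H_{n-j}(\Omega,U)$. If $U$ is empty, this group vanishes for $j<n$. Otherwise it equals $\widetilde H_{n-j-1}(U)$. By the nerve theorem, $U$ is homotopy equivalent to a simplicial complex on at most $k$ vertices, which has no reduced homology in degrees $k-1$ and above. Thus $H^j_{\mathrm c}(W)=0$ for $j\le n-k$.

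We now induct on $c$. By Proposition~\ref{prop: filtration}, $W\setminus X$ has a finite filtration by closed subsets whose successive differences are the sets $Y_i\cap\sigma_i\cap W$. Inside $\aff\sigma_i$, the set $\sigma_i\cap W$ has the same form as $W$. By induction and~\eqref{eq: dimension}, we get $H^j_{\mathrm c}(Y_i\cap\sigma_i\cap W)=0$ for $j\le d+1-k$. The same vanishing follows for $W\setminus X$. We conclude from the exact sequence
\[
H^j_{\mathrm c}(W)\longrightarrow H^j_{\mathrm c}(X\cap W)\longrightarrow H^{j+1}_{\mathrm c}(W\setminus X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: several}]
Apply Proposition~\ref{prop: compact} with $\Omega=V$. The set $X\cap W$ is a finite union of closed polyhedral cones, and it contains $0$. Hence $H^{j+1}_{\mathrm c}(X\cap W)\cong\widetilde H^j(\Sp(X\cap W))$.
\end{proof}

\begin{example}\label{ex: halfspaces}
A linear subspace $X$ of dimension $d$ is a tropical complete intersection, defined by absolute values of independent linear forms. For $2\le k\le d$, choose linear forms $f_1,\dots,f_k$ with sum zero such that $f_1,\dots,f_{k-1}$ are independent on $X$. Put $\Omega_i=\{f_i<0\}$. What remains of $X$ after removing the $\Omega_i$ is a subspace of dimension $d-k+1$, whose link is $S^{d-k}$. So the range in Theorem~\ref{thm: several} cannot be enlarged.
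\end{example}

\end{document}
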